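\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Emp}[Thm]{}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\D}{\mathcal D}
\newcommand{\DD}{\mathbb D}
\newcommand{\BA}{\mathbb A}
\newcommand{\BP}{\mathbb P}
\newcommand{\ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Tr}{\on{Tr}}
\newcommand{\tr}{\on{tr}}
\newcommand{\LT}{\on{LT}}
\newcommand{\Fix}{\on{Fix}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Id}{\on{Id}}
\newcommand{\ev}{\on{ev}}
\newcommand{\Gm}{\Gamma}
\newcommand{\Dt}{\Delta}
\newcommand{\om}{\omega}
\newcommand{\sot}{\overset{!}{\otimes}}
\newcommand{\tw}[1]{\langle #1\rangle}

\begin{document}

\title[Local terms without nearby cycles]
{Local terms for the categorical trace without nearby cycles}
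\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaitsgory and Varshavsky showed that the true local terms map of a correspondence between Artin stacks commutes with proper pushforwards, with smooth pullbacks, and with restriction to a closed substack near which the correspondence is contracting. We give a simpler proof. The first two assertions follow from the naturality and cyclicity of a single counit map. The third follows from an elementary vanishing statement on a modification of $X\times X$. We use neither nearby cycles, nor deformation to the normal cone, nor derived geometry.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\begin{Emp} \label{E:setup}
{\bf Set-up.} We fix an algebraically closed field $k$ and a prime $\ell$ invertible in $k$. A \emph{stack} is an Artin stack of finite presentation over $k$. We write $\D(X)$ for the ind-completion $\on{Shv}(X)^{\on{ren}}$ of the DG category of bounded constructible $\ql$-complexes on $X$.

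\smallskip

(a) A correspondence $c=(c_l,c_r):C\to X\times X$ has a stack of fixed points $\Fix(c)=C\times_{X\times X}X$, and acts on $\D(X)$ by $[c]=c_{l*}c_r^!$. In \cite{GV} Gaitsgory and Varshavsky construct the \emph{true local terms} map
\[
\LT_c:\Tr(\D(X),[c])\to\Gm(\Fix(c),\om),
\]
where $\om$ is the dualizing sheaf. We recall it in Section~\ref{E:LT}.

\smallskip

(b) Let $Z\subseteq X$ be a closed substack, and let $J_l,J_r\subseteq\mathcal O_C$ be the ideals of $c_l^{-1}(Z)$ and $c_r^{-1}(Z)$. One says that $c$ is \emph{contracting near} $Z$ if $J_l\subseteq J_r$ and $J_l^m\subseteq J_r^{m+1}$ for some $m$.

\smallskip

(c) A morphism is \emph{safe} if the reduced identity components of its relative automorphism groups are unipotent. For a proper morphism this means that these groups are finite.
\end{Emp}

\begin{Emp}
{\bf Functoriality.} A commutative diagram of stacks
\begin{equation} \label{Eq:morph}
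\begin{CD}
C @>c>> X\times X\\
@VgVV @VVf\times fV\\
D @>d>> Y\times Y
\end{CD}
\end{equation}
induces a morphism $g_\Dt:\Fix(c)\to\Fix(d)$. Our goal is to reprove the main theorem of \cite{GV}, which is Theorem~0.4 there. The maps $\Tr([f]_!)$ and $\Tr([f]^*)$ are recalled in Section~\ref{E:maps}.
\end{Emp}

\begin{Thm} \label{T:main} \hfill

\noindent{\rm(a)} If $f$ and $g$ are proper and safe, then there is a homotopy
\[
\LT_d\circ\Tr([f]_!)\simeq(g_\Dt)_!\circ\LT_c:\ \Tr(\D(X),[c])\to\Gm(\Fix(d),\om).
\]

\noindent{\rm(b)} Suppose that one of the following holds:

\smallskip

{\rm(i)} $f$ and $g$ are smooth of the same relative dimension $n$, and $g_\Dt$ is \'etale;

{\rm(ii)} $f$ is a closed embedding, \eqref{Eq:morph} is Cartesian, and $d$ is contracting near $f(X)$.

\smallskip

\noindent Then there is a homotopy
\[
\LT_c\circ\Tr([f]^*)\simeq g_\Dt^*\circ\LT_d:\ \Tr(\D(Y),[d])\to\Gm(\Fix(c),\om).
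\]
\end{Thm}

\begin{Emp}
{\bf Strategy of the proof.}

\smallskip

(i) We define local terms for every kernel $K\in\D(X\times X)$, as the counit of an adjunction between functors and kernels. They are natural in $K$ by construction. They are compatible with cyclicity of traces, because the adjunction allows one to check this on exterior products. A map between traces is a composition of a cyclicity isomorphism and two maps induced by natural transformations. So parts (a) and (b)(i) each come down to one row of three squares.

\smallskip

(ii) For part (b)(ii), suppose that $c$ is contracting near $Z=\{\varphi=0\}$, and consider
\[
W=\{(x,y,s)\in X\times X\times\BA^1\mid\varphi(x)=s\varphi(y)\}.
\]
The diagonal lifts to $W$, so local terms can be computed on $W$. The contraction condition implies that the locus over $Z$ is \emph{open and closed} in the pullback of $C$ to $W$. The contribution of this locus vanishes for sheaves extended by zero from $X\smallsetminus Z$. This last statement (Proposition~\ref{P:vanishing}) involves neither traces nor $c$, and we reduce it to the acyclicity of $\BA^1$.
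\end{Emp}

\begin{Emp}
{\bf Relation to earlier work.}

\smallskip

(a) The proof of part (b)(ii) in \cite{GV} extends that of Varshavsky \cite{Va}, which replaced the rigid geometry of Fujiwara \cite{Fu}. It deforms $c$ to the normal cone and shows that local terms commute with extension of scalars and with nearby cycles. It relies on the duality and K\"unneth theorems for nearby cycles and on Verdier's specialization theorem \cite{Ve}. The later treatments \cite{FK,AY} of local terms in other settings also go through specialization. None of these ingredients is used here.

\smallskip

(b) Parts (a) and (b)(i) are proved in \cite{GV} by separate comparisons of lax commutative diagrams. The second also uses quasi-smooth Gysin maps and derived fiber products. For traces of individual cohomological correspondences, see \cite{Va,LuZ} for pushforwards and \cite{FYZ} for pullbacks.

\smallskip

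(c) We borrow several ideas. The adjunction of Lemma~\ref{L:adj} appears in \cite{AGKRRV,GV}, and traces of kernels are developed systematically in \cite{GRV}. Expressing the unit of $(f_*,f^!)$ through the relative diagonal, in order to compute maps of traces, is due to Ben-Zvi and Nadler \cite{BN}. The space $W$ is essentially a chart of the blow-up of $Z\times Z$, which was used for normal crossings boundaries in \cite{Pi,KS,AS}. Proposition~\ref{P:vanishing} is a relative of Verdier's theorem. Its proof uses Deligne's induction on dimension \cite{De} and the classical d\'evissage by finite covers. What seems to be new is the splitting described in the strategy above and its use in place of specialization.

\smallskip

(d) The paper \cite{GV} also contains variants of Theorem~\ref{T:main} (for quasi-smooth $g$, and for refined local terms) and applications to Frobenius. We do not discuss them.
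\end{Emp}

\begin{Emp}
{\bf Plan of the paper.} Section~1 lists the standard facts that we use. Section~2 treats local terms of kernels. Parts (a) and (b)(i) are proved in Section~3. Part (b)(ii) is proved in Section~4, using a vanishing statement established in Section~5. Appendix~A proves a familiar property of Gysin classes.
\end{Emp}

\section{Sheaves and traces}

\begin{Emp} \label{E:sheaves}
{\bf Operations.} The functors $f^*$, $f^!$ and $\boxtimes$ on $\D(-)$ are obtained by ind-extension, and $f_*$ is the continuous right adjoint of $f^*$. On constructible objects they take bounded below values, and the bounded below part of $\D(X)$ agrees with that of the usual category of sheaves \cite[Section~F.5]{AGKRRV}. Continuous functors and their transformations are determined on constructible objects. Therefore the following standard properties of the six operations \cite{LO,LiZ} hold for $\D(-)$. We put $A\tw n=A(n)[2n]$.

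\smallskip

(a) The operations $f_*$, $f^!$, $\boxtimes$ satisfy composition, base change and K\"unneth isomorphisms. These are compatible with one another, being Verdier dual to those for $f_!$, $f^*$, $\boxtimes$. We call an isomorphism built from them \emph{standard}, and write it as an equality. An example is the projection formula for $A\sot B:=\Dt^!(A\boxtimes B)$.

\smallskip

(b) Put $\ev(A,B)=\Gm(X,A\sot B)$. For constructible $A$ one has $\Hom(A,B)\simeq\ev(\DD A,B)$, compatibly with exterior products. Hence $\ev$ identifies $\D(X)$ with its dual.

\smallskip

(c) Let $h:L\to M$ be a morphism. If $h$ is proper and safe, then $h_!\simeq h_*$ (see \cite{Ol}; this identification already enters the statement of Theorem~\ref{T:main}(a)). So $h_*$ is left adjoint to $h^!$. If $h$ is smooth of relative dimension $r$, then $h^*\simeq h^!\tw{-r}$. The counit in the first case and the unit in the second give classes
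\[
\mu_h:h_*\om_L\to\om_M,\qquad \nu_h:\om_M\to h_*\om_L\tw{-r}.
\]
They are compatible with composition and with arbitrary base change (by $!$-pullback). On an arbitrary object $A$, the counit is $\mu_h\sot A$ and the unit is $\nu_h\sot A$. These facts are dual to the usual properties of the unit $\ql\to h_*\ql$ and of the trace map $h_!\ql\tw r\to\ql$. On global sections, $\mu_h$ and $\nu_h$ induce the maps denoted $h_!$ and $h^*$ in Theorem~\ref{T:main}.
\end{Emp}

\begin{Emp} \label{E:gysin}
{\bf Gysin classes.} Let $h:L\to M$ be a morphism between smooth $S$-stacks, with structure maps $\pi_L$ and $\pi_M$. Put $r(h)=\dim(L/S)-\dim(M/S)$. Twisting the unit $\pi_M^*\om_S\to h_*\pi_L^*\om_S$ gives a class
\[
\nu_h:\om_M\to h_*\om_L\tw{-r(h)}.
\]
By adjunction, it is the unique class whose composition with $\nu_{\pi_M}$ is $\nu_{\pi_L}$. Hence these classes are compatible with composition, and agree with the previous ones when $h$ is smooth. They are also compatible with transversal base change, in the following form, proved in Appendix~\ref{S:gysin}.
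\end{Emp}

\begin{Lem} \label{L:gysin}
Let $h:L\to M$ be a morphism of smooth $S$-stacks, and let $a:P\to N$ be its base change along a morphism $e:N\to M$. If $a$ is a morphism of smooth $S'$-stacks for some $S'$, and $r(a)=r(h)$, then $e^!\nu_h=\nu_a$.
\end{Lem}

\begin{Emp} \label{E:traces}
{\bf Traces} (see \cite[Section~3]{GKRV}). The continuous endofunctors of a dualizable DG category $\mathcal C$ form the category $\mathcal C\otimes\mathcal C^\vee$, and $\Tr$ is the evaluation functor. We omit $\mathcal C$ from the notation. The \emph{cyclicity} isomorphism $\Tr(FG)\simeq\Tr(GF)$ is natural in $F$ and $G$. For $F=A\otimes\lambda$ it identifies both sides with $\lambda(GA)$.

Let $t$ be a functor with a continuous right adjoint $t^R$. A transformation $\alpha:tF\to Gt$ induces a map
\[
\Tr(F)\to\Tr(t^RtF)\to\Tr(t^RGt)\simeq\Tr(Gtt^R)\to\Tr(G),
\]
compatibly with composition. Let $\alpha^\sharp:tFt^R\to G$ and $\alpha^\flat:F\to t^RGt$ be the mates of $\alpha$. Since cyclicity is natural, this map equals each of the compositions
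\begin{gather}
\Tr(F)\xrightarrow{\text{unit}}\Tr(t^RtF)\simeq\Tr(tFt^R)\xrightarrow{\alpha^\sharp}\Tr(G), \label{Eq:sharp}\\
\Tr(F)\xrightarrow{\alpha^\flat}\Tr(t^RGt)\simeq\Tr(Gtt^R)\xrightarrow{\text{counit}}\Tr(G). \label{Eq:flat}
\end{gather}
\end{Emp}

\begin{Emp} \label{E:maps}
{\bf The maps in Theorem~\ref{T:main}.} They are induced by the base change transformations $[f]_!:f_*[c]\to[d]f_*$ and $[f]^*:f^*[d]\to[c]f^*$, which we describe through their mates.

\smallskip

(a) In part (a), $([f]_!)^\sharp$ is the map $f_*[c]f^!=d_{l*}g_*g^!d_r^!\to[d]$ given by the counit for $g$.

\smallskip

(b) In part (b)(i), $([f]^*)^\flat$ is the map $[d]\to d_{l*}g_*g^!d_r^!\tw{-n}\simeq f_*[c]f^*$ given by the unit for $g$.\footnote{One may allow $n$ to be a locally constant function on $X$, with $g$ of relative dimension $n\circ c_r$. All twists are then taken componentwise.}

\smallskip

(c) In part (b)(ii) we have $C=d_r^{-1}(X)$. So $[f]_!$ is the standard isomorphism $f_*[c]=[d]f_*$, and $([f]^*)^\flat$ is the map $[d]\to[d]f_*f^*=f_*[c]f^*$ given by the unit for $f$.
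\end{Emp}

\section{True local terms of kernels}

\begin{Emp} \label{E:kernels}
{\bf Kernels.}

\smallskip

(a) An object $K\in\D(Y\times X)$ defines a functor
\[
R(K):\D(X)\to\D(Y),\qquad B\mapsto p_{Y*}(K\sot p_X^!B).
\]
Convolution of kernels $M\circ N=p_{13*}(p_{12}^!M\sot p_{23}^!N)$ satisfies $R(M\circ N)=R(M)R(N)$.

\smallskip

(b) For $K\in\D(X\times X)$ put $\tr(K)=\Gm(X,\Dt^!K)$. For $M\in\D(Y\times X)$ and $N\in\D(X\times Y)$ we have $\tr(N\circ M)=\tr(M\circ N)$. Indeed, both sides are $\ev(M^t,N)$, where $M^t$ is the transpose of $M$.

\smallskip

(c) A correspondence $c:C\to Y\times X$ has the kernel $K_c=c_*\om_C$, with $R(K_c)=c_{l*}c_r^!$. Convolution of such kernels corresponds to composition of correspondences. For $Y=X$ we have $\tr(K_c)=\Gm(\Fix(c),\om)$. For kernels of correspondences, the isomorphism in (b) comes from the tautological identification of the two stacks of fixed points.

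\smallskip

(d) By Section~\ref{E:sheaves}(b), continuous functors $\D(X)\to\D(Y)$ form the category $\D(Y)\otimes\D(X)$, with $A\otimes B$ acting as $A\otimes\ev(B,-)$. We thus regard $\boxtimes$ as taking functors to kernels. There are standard isomorphisms $\Id=R\circ\boxtimes$ and $\Tr=\tr\circ\boxtimes$.
\end{Emp}

\begin{Lem} \label{L:adj}
The isomorphism $\Id=R\circ\boxtimes$ is the unit of an adjunction $(\boxtimes,R)$.
\end{Lem}

\begin{proof}
It suffices to test this on the generators $A\otimes B$ with $A$ and $B$ constructible. We have
\begin{align*}
\Hom(A\boxtimes B,K)&\simeq\ev(\DD A\boxtimes\DD B,K)=\ev(\DD A,R(K)\DD B)\\
&\simeq\Hom(A,R(K)\DD B)\simeq\Hom(A\otimes\ev(B,-),R(K)),
\end{align*}
where the last step is the Yoneda lemma for $\ev(B,-)\simeq\Hom(\DD B,-)$. This isomorphism is natural in $K$. For $K=A\boxtimes B$ it takes the identity to the standard isomorphism, because duality is compatible with exterior products.
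\end{proof}

\begin{Emp} \label{E:LT}
{\bf Construction.} Let $\epsilon_K:\boxtimes R(K)\to K$ be the counit. For $K\in\D(X\times X)$ we set
\[
\LT_K:=\tr(\epsilon_K):\Tr(R(K))\to\tr(K).
\]
This map is natural in $K$. By the triangle identity, it is the identity of $\ev(A,B)$ when $K=A\boxtimes B$.

Write $\epsilon:\boxtimes(\Id)\to\Dt_*\om_X$ for the counit at $\Dt_*\om_X$. The definition in \cite{GV} reads
\begin{equation} \label{Eq:def}
\LT_c=\tr(K_c\circ\epsilon).
\end{equation}
The functor $R$ takes the map $K_c\circ\epsilon:\boxtimes([c])=K_c\circ\boxtimes(\Id)\to K_c$ to the identity of $[c]$. Hence this map is $\epsilon_{K_c}$, and $\LT_c=\LT_{K_c}$.
\end{Emp}

\begin{Prop} \label{P:cyclic}
For $M\in\D(Y\times X)$ and $N\in\D(X\times Y)$, the following square commutes:
\[
\begin{CD}
\Tr(R(N)R(M)) @>\text{\rm cyclicity}>> \Tr(R(M)R(N))\\
@V\LT_{N\circ M}VV @VV\LT_{M\circ N}V\\
\tr(N\circ M) @= \tr(M\circ N).
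\end{CD}
\]
\end{Prop}

\begin{proof}
Fix $M$, and put $T_1(F)=\Tr(FR(M))$ and $T_2(N)=\tr(M\circ N)$. As $N$ varies, the two paths are natural transformations $T_1\circ R\to T_2$. By Lemma~\ref{L:adj}, restriction along $\boxtimes$ identifies such transformations with transformations $T_1\to T_2\circ\boxtimes$. So it is enough to compare the paths for $N=A\boxtimes B$, naturally in $A$ and $B$.

In this case $N\circ M=A\boxtimes R(M^t)B$ and $M\circ N=R(M)A\boxtimes B$ are exterior products. Hence both vertical arrows are identities. Both horizontal arrows are the standard isomorphism $\ev(A,R(M^t)B)=\ev(R(M)A,B)$.
\end{proof}

\section{Proper pushforwards and smooth pullbacks}

\begin{Emp} \label{E:notation}
{\bf Notation.}

\smallskip

(a) Let $p_1,p_2:X\times_YX\to X$ be the projections, and let $\delta:X\to X\times_YX$ be the diagonal. Put $\Phi=C\times_{Y\times Y}Y$. We have a diagram
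\[
\begin{CD}
X @<<< \Fix(c)\\
@V\delta VV @VVaV\\
X\times_YX @<e<< \Phi @>g'>> \Fix(d),
\end{CD}
\]
in which $e=(c_r,c_l)$, the square is Cartesian, $g'$ is a base change of $g$, and $g'a=g_\Dt$.

The functor $f^!f_*=p_{1*}p_2^!$ is given by the correspondence $X\times_YX$. The functors $f^!f_*[c]$, $f_*[c]f^!$ and $[c]f^!f_*$ are given by correspondences as well, and each of these has $\Phi$ as its stack of fixed points.

\smallskip

(b) Let $h:C_1\to C_2$ be a morphism over $X\times X$, and let $\theta$ be a map, in either direction, between $\om_{C_2}$ and a twist of $h_*\om_{C_1}$. Pushing $\theta$ forward to $X\times X$ gives a map between the two kernels. By standard isomorphisms:

\quad$\bullet$ its image under $R$ is $c_{2,l*}(\theta\sot c_{2,r}^!(-))$;

\quad$\bullet$ convolving it with a correspondence replaces $\theta$ by its base change;

\quad$\bullet$ its image under $\tr$ is induced by the base change of $\theta$ to $\Fix(c_2)$.

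\noindent We say that all these maps are \emph{induced by} $\theta$. By Section~\ref{E:sheaves}(c), the transformations in Section~\ref{E:maps}(a) and (b) are induced by $\mu_g$ and $\nu_g$, respectively.
\end{Emp}

\begin{Lem} \label{L:unit} \hfill

\noindent{\rm(a)} If $f$ is proper and safe, then the unit $\Id\to f^!f_*$ is induced by $\mu_\delta$.

\noindent{\rm(b)} If $f$ is smooth, then the counit $f^*f_*\to\Id$ is induced by $\nu_\delta$. Here $\delta$ is viewed as a morphism of smooth $X$-stacks by means of $p_2$.
\end{Lem}

\begin{proof}
(a) The morphism $\delta$ is proper and representable, so $\mu_\delta$ is defined. Let $u:\Id\to f^!f_*$ be the transformation that it induces. We must show that
\[
f_*\xrightarrow{f_*u}f_*f^!f_*\xrightarrow{\text{counit}}f_*
\]
is the identity. The middle term is $f_*p_{2*}p_2^!$, and the first arrow is $f_*(p_{2*}\mu_\delta\sot-)$. The second arrow is $\mu_f\sot f_*(-)$, which equals $f_*(\mu_{p_2}\sot-)$ by the projection formula and base change. So the composition is $f_*(\mu_{p_2\delta}\sot-)$, and $p_2\delta=\Id$.

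(b) Reverse the two arrows, twist the middle term by $\tw{-n}$, and replace $\mu$ by $\nu$.
\end{proof}

\begin{Emp}
{\bf Proof of Theorem~\ref{T:main}(a).} Consider the diagram
\[
\begin{CD}
\Tr([c]) @>>> \Tr(f^!f_*[c]) @>\sim>> \Tr(f_*[c]f^!) @>>> \Tr([d])\\
@VVV @VVV @VVV @VVV\\
\Gm(\Fix(c),\om) @>\mu_a>> \Gm(\Phi,\om) @= \Gm(\Phi,\om) @>\mu_{g'}>> \Gm(\Fix(d),\om).
\end{CD}
\]
Its vertical arrows are local terms, and its top row is $\Tr([f]_!)$ in the form \eqref{Eq:sharp}. The outer arrows of the top row come from the maps of kernels induced by $\mu_\delta$ and $\mu_g$. The base changes of these classes to fixed points are $\mu_a$ and $\mu_{g'}$. So the outer squares commute by the naturality of $\LT_K$. The middle square commutes by Proposition~\ref{P:cyclic}. The bottom row is $(g'a)_!=(g_\Dt)_!$. \qed
\end{Emp}

\begin{Emp}
{\bf Proof of Theorem~\ref{T:main}(b)(i).} Writing $\Tr([f]^*)$ in the form \eqref{Eq:flat}, we get a diagram
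\[
\begin{CD}
\Tr([d]) @>>> \Tr(f_*[c]f^*) @>\sim>> \Tr([c]f^*f_*) @>>> \Tr([c])\\
@VVV @VVV @VVV @VVV\\
\Gm(\Fix(d),\om) @>\nu_{g'}>> \Gm(\Phi,\om)\tw{-n} @= \Gm(\Phi,\om)\tw{-n} @>e^!\nu_\delta>> \Gm(\Fix(c),\om),
\end{CD}
\]
which commutes for the same reasons. The stacks $\Fix(c)$ and $\Phi$ are smooth over $\Fix(d)$, of relative dimensions $0$ and $n$. Hence $r(a)=-n=r(\delta)$, and Lemma~\ref{L:gysin} gives $e^!\nu_\delta=\nu_a$. So the bottom row is induced by $\nu_{g'a}$, that is, it equals $g_\Dt^*$. \qed
\end{Emp}

\section{Contracting correspondences}

\begin{Emp} \label{E:W}
{\bf The stack $W$.} Let $\mathcal L$ be a line bundle on a stack $X$, and let $\varphi$ be a section of $\mathcal L$ with zero locus $Z$. Denote by $W$ the stack of triples $(x,y,s)$, where $x,y\in X$ and $s:\mathcal L_y\to\mathcal L_x$ is a linear map, possibly zero, with $s(\varphi(y))=\varphi(x)$. The projection $w:W\to X\times X$ is affine, and $x\mapsto(x,x,\Id)$ lifts the diagonal to $W$. Let $\iota$ be the embedding of $w^{-1}(X\times Z)$ into $W$.

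We prove the next result in Section~\ref{S:vanishing}.
\end{Emp}

\begin{Prop} \label{P:vanishing}
Let $A,B\in\D(X)$, and assume that the $*$-restriction $A|_Z$ is zero. Then
\[
w_*\iota_*\iota^!w^*(A\boxtimes B)=0.
\]
\end{Prop}

\begin{Emp} \label{E:split}
{\bf The splitting.} For the rest of this section we change notation. We let $c$ be a correspondence on $X$ that is contracting near an arbitrary closed substack $i:Z\to X$. Let $c_Z$ be its restriction to $Z$, and let $j:U\to X$ be the complement of $Z$. For $K\in\D(X\times X)$ put
\[
H(K):=\tr(K_c\circ K)=\Gm(C,(c_r,c_l)^!K).
\]

(a) Call a morphism $v:V\to X\times X$ \emph{admissible} if the ideal of $v^{-1}(Z\times X)$ is contained in the ideal of $v^{-1}(X\times Z)$. Let $V_C$ be the fiber product of $v$ and $(c_r,c_l)$. For admissible $v$ we have $J_r\subseteq J_l$ on $V_C$. Therefore
\[
J_l^m\subseteq J_r^{m+1}\subseteq J_l^{m+1}\qquad\text{on }V_C.
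\]
By Nakayama's lemma, $J_l^m$ vanishes in a neighborhood of the zero locus of $J_l$. Thus \emph{the preimage of $X\times Z$ in $V_C$ is open and closed}, as a subset.

\smallskip

(b) Let $M\in\D(V)$. By base change, $H(v_*M)$ is the complex of global sections of the $!$-pullback of $M$ to $V_C$. Restriction to the open and closed subset of (a) therefore gives a projection
\[
H(v_*M)\to H_Z(V,M):=H(v_*\iota_*\iota^!M),
\]
where $\iota$ is the embedding of $v^{-1}(X\times Z)$ into $V$. These projections are natural in $M$. They are compatible with pushforward along morphisms of admissible stacks over $X\times X$.

\smallskip

(c) The diagonal $\Dt$ is admissible. So $i_\Dt:\Fix(c_Z)\to\Fix(c)$ is an open and closed embedding up to nilpotents. The projection $H(\Dt_*\om_X)\to H_Z(X,\om_X)$ is the restriction map $i_\Dt^*$ of Theorem~\ref{T:main}, and $i_\Dt^*\circ(i_\Dt)_!\simeq\Id$.
\end{Emp}

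\begin{Emp}
{\bf Proof of Theorem~\ref{T:main}(b)(ii).} In the present notation, the claim is
\begin{equation} \label{Eq:goal}
\LT_{c_Z}\circ\Tr([i]^*)\simeq i_\Dt^*\circ\LT_c.
\end{equation}

{\bf Step 1.} By \eqref{Eq:flat} and Section~\ref{E:maps}(c), the map $\Tr([i]^*)$ is $\Tr([c])\to\Tr([c]i_*i^*)$ followed by isomorphisms. So its fiber is $\Tr([c]j_!j^*)$. Moreover, $[i]^*$ is the mate of the inverse of $[i]_!$. Hence their composition is the identity of $[c_Z]$ under $i^*i_*\simeq\Id$, and $\Tr([i]_!)$ is a section of $\Tr([i]^*)$. Thus
\[
\Tr([c])\simeq\Tr([c]j_!j^*)\oplus\Tr([c_Z]).
\]
On the second summand both sides of \eqref{Eq:goal} equal $\LT_{c_Z}$, by Theorem~\ref{T:main}(a) and Section~\ref{E:split}(c). On the first summand the left side is zero. By \eqref{Eq:def}, the right side on that summand is $i_\Dt^*\circ H(\xi)$, where $\xi$ is the composition
\[
K:=\boxtimes(j_!j^*)\to\boxtimes(\Id)\xrightarrow{\epsilon}\Dt_*\om_X.
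\]
It remains to show that $i_\Dt^*\circ H(\xi)\simeq0$. As an object of $\D(X)\otimes\D(X)$, the functor $j_!j^*$ lies in the image of $j_!\otimes\Id$. So $K$ is built by colimits from objects $A\boxtimes B$ with $A|_Z=0$. We use nothing else about $K$ or $\xi$.

\smallskip

{\bf Step 2.} Let $b:X'\to X$ be the blow-up of $Z$. Then $Z'=b^{-1}(Z)$ is the zero locus of a section of a line bundle. Form $w:W\to X'\times X'$ as in Section~\ref{E:W}, and let $\zeta:X'\to W$ be the lift of the diagonal. The morphisms $v=(b\times b)w$ and $v\zeta=\Dt b$ are admissible.

The map $\xi$ factors through $K\to\Dt_*\Dt^*K$. The object $\Dt^*K$ vanishes on $Z$, and $b$ is proper and an isomorphism over $U$. Hence $\Dt^*K\to b_*b^*\Dt^*K$ is an isomorphism, and $\xi$ factors as
\[
K\to v_*v^*K\to v_*\zeta_*\zeta^*v^*K\simeq\Dt_*b_*b^*\Dt^*K\to\Dt_*\om_X.
\]
By Section~\ref{E:split}(b), we obtain a commutative diagram with top row $H(\xi)$:
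\[
\begin{CD}
H(K) @>>> H(v_*v^*K) @>>> H(\Dt_*b_*b^*\Dt^*K) @>>> H(\Dt_*\om_X)\\
@. @VVV @VVV @VVi_\Dt^*V\\
@. H_Z(W,v^*K) @>>> H_Z(X',b^*\Dt^*K) @>>> H_Z(X,\om_X).
\end{CD}
\]
Finally, $(b\times b)^*K$ is built by colimits from objects $A'\boxtimes B'$ with $A'|_{Z'}=0$. So $H_Z(W,v^*K)=0$ by Proposition~\ref{P:vanishing}. \qed
\end{Emp}

\section{Proof of Proposition~\ref{P:vanishing}} \label{S:vanishing}

\begin{Emp} \label{E:Q}
{\bf Reductions.}

\smallskip

(a) Let $X$ and $Y$ be schemes of finite type over $k$, with functions $\varphi$ and $\psi$, respectively. Put
\[
W=\{(x,y,s)\in X\times Y\times\BA^1\mid\varphi(x)=s\psi(y)\}.
\]
Let $w:W\to X\times Y$ be the projection, and let $\iota$ be the embedding of $\{\psi=0\}$ into $W$. Fix a constructible complex $B$ on $Y$. For a constructible complex $A$ on $X$ that vanishes on $\{\varphi=0\}$, put
\[
Q(A)=w_*\iota_*\iota^!w^*(A\boxtimes B).
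\]
In Proposition~\ref{P:vanishing} we may assume by continuity that $A$ and $B$ are constructible. The assertion is then local for the smooth topology on each factor. So it is enough to show that $Q(A)=0$ when $X$ is affine.

\smallskip

(b) The complexes $A$ and $B$ have models over the ring of integers of a finite extension of $\mathbb Q_\ell$. For $A$ we choose a model extended by zero from $\{\varphi\ne0\}$. The functor $Q$ commutes with derived reduction modulo the maximal ideal, and this reduction is conservative on constructible complexes. So from now on the coefficients are a finite field $\Lambda$ of characteristic $\ell$.

\smallskip

(c) The complex $Q(A)$ is constructible and has the following properties.

\smallskip

(Q1) It is supported on $\{\varphi=0\}\times Y$, because $\varphi$ vanishes on the image of $\iota$. It does not change when $\varphi$ is multiplied by a unit, because we can rescale $s$.

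\smallskip

(Q2) Its formation commutes with \'etale pullback and with proper pushforward along $X'\to X$, where $X'$ carries the pullback of $\varphi$. Indeed, $W'=W\times_XX'$, so this follows from base change.

\smallskip

(Q3) Let $u:X\to\BA^1$ be a function, and let $\on{Spec}k'\to\BA^1$ be the geometric generic point, with $k'$ algebraically closed and algebraic over $k(\BA^1)$. Put $X'=X\times_{\BA^1}\on{Spec}k'$. Then the pullback of $Q(A)$ to $X'\times_kY=X'\times_{k'}Y_{k'}$ is the complex $Q(A|_{X'})$ formed over $k'$. Indeed, up to a universal homeomorphism $\on{Spec}k'$ is a limit of affine \'etale $\BA^1$-schemes, and direct images commute with such base changes \cite[VII~5.11]{SGA4}.
\end{Emp}

\begin{Emp}
{\bf Vanishing of $Q(A)$.} We proceed in three steps.

\smallskip

{\bf Step 1.} \emph{The case when $X=\BA^1$, $\varphi=x^n$ with $n\geq1$, and $A$ is the extension by zero of the constant sheaf $\Lambda$ on $\BA^1\smallsetminus\{0\}$.}

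By (Q1), it suffices to show that the direct image of $Q(A)$ on $Y$ is zero. Let $q:W\to Y$ be the projection, and put $F=w^*(A\boxtimes B)$. By base change, this direct image is obtained from $q_*F$ by taking sections supported on $\{\psi=0\}$. So it suffices to show that $q_*F=0$.

Let $q_0$ be the restriction of $q$ to $W_0=\{x=0\}\subseteq W$. Then $q_*F$ is the fiber of $q_*q^*B\to q_{0*}q_0^*B$. The map
\[
\BA^1\times W\to W,\qquad(\tau,(x,y,s))\mapsto(\tau x,y,\tau^ns),
\]
is a homotopy over $Y$ that contracts both $W$ and $W_0$ onto the section $\{x=s=0\}\simeq Y$. By the acyclicity of $\BA^1$ \cite[XV~2]{SGA4}, both units $B\to q_*q^*B$ and $B\to q_{0*}q_0^*B$ are isomorphisms. Hence $q_*F=0$.

\smallskip

{\bf Step 2.} \emph{The case when $X=\BA^1$, $\varphi=x$, and $A$ is arbitrary.}

We may assume that $A$ is a sheaf. By (Q1) and (Q2), we may replace $X$ by a neighborhood of $0$ such that $A$ is locally constant on $X\smallsetminus\{0\}$. Choose a finite \'etale cover of $X\smallsetminus\{0\}$ that trivializes $A$, and extend it by normalization to a finite morphism $\pi:X'\to X$ of smooth curves.

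Near each point of $\pi^{-1}(0)$, a uniformizer is an \'etale map to $\BA^1$, and $\varphi\pi$ is a unit times a power of it. Also, $\pi^*A$ is a constant sheaf extended by zero across that point. So Step~1, (Q1) and (Q2) give $Q(\pi^*A)=0$, and hence $Q(\pi_*\pi^*A)=0$.

Let $A_1$ be the cokernel of the injection $A\to\pi_*\pi^*A$. Then $Q(A)\simeq Q(A_1)[-1]$. The sheaf $A_1$ again vanishes at $0$ and is locally constant elsewhere. Iterating, we get sheaves $A_p$ with $Q(A)\simeq Q(A_p)[-p]$ for all $p\geq1$. If $B$ lies in degrees $\geq N$, then so does $Q(A_p)$, because all the functors defining $Q$ are left exact. Hence $Q(A)$ lies in degrees $\geq N+p$ for every $p$, so it is zero.

\smallskip

{\bf Step 3.} \emph{The general case.}

An affine scheme $X$ admits a closed embedding into $\BA^m\times\BA^1$ whose last coordinate is $\varphi$. By (Q2), we may assume that $X=\BA^m\times\BA^1$. We use induction on $m$, for all $k$, $Y$, $\psi$ and $B$ at once. The case $m=0$ is Step~2.

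Let $\bar A$ be the extension of $A$ by zero to $\BP^m\times\BA^1$. Take a standard affine chart of $\BP^m$ and one of its coordinates $u$. By (Q2), (Q3) and the induction hypothesis, $Q(\bar A)$ vanishes on this chart over the generic point of the $u$-line. Since $Q(\bar A)$ is constructible, $u$ takes only finitely many values on its support in the chart. This holds for all charts and coordinates. So $Q(\bar A)$ is supported on $\Sigma\times\BA^1\times Y$ for a finite set $\Sigma\subseteq\BP^m(k)$.

Let $\pi:\BP^m\times\BA^1\to\BA^1$ be the projection. Then $(\pi\times\Id)_*Q(\bar A)$ is the direct sum of the restrictions of $Q(\bar A)$ to $\{z\}\times\BA^1\times Y$ for $z\in\Sigma$. By (Q2) it is also $Q(\pi_*\bar A)$, which is zero by Step~2. Therefore $Q(\bar A)=0$, and $Q(A)=0$. \qed
\end{Emp}

\appendix

\section{Proof of Lemma~\ref{L:gysin}} \label{S:gysin}

\begin{Emp} \label{E:cases}
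{\bf Three formal cases.}

\smallskip

(a) If $h$ is smooth, the assertion is part of Section~\ref{E:sheaves}(c).

\smallskip

(b) Suppose that $e$ is the base change of a morphism $S'\to S$. The classes $\nu_{\pi_L}$ and $\nu_{\pi_M}$ commute with base change, so $e^!\nu_h$ has the property that characterizes $\nu_a$.

\smallskip

(c) Suppose that $e$ is smooth and $S'=S$, and let $e':P\to L$ be the base change of $e$. By the naturality of the unit for $e$, composing $\nu_e$ with $e^!\nu_h$ gives the same class as composing $\nu_h$ with $\nu_{e'}$. Again $e^!\nu_h$ has the property that characterizes $\nu_a$.
\end{Emp}

\begin{Emp}
{\bf The general case.} The class $\nu_a$ is adjoint to an isomorphism $a^*\om_N\simeq\om_P\tw{-r(a)}$, and the endomorphisms of $\om_P$ are the locally constant functions on $P$. So $e^!\nu_h=\lambda\cdot\nu_a$ for such a function $\lambda$, and we must show that $\lambda=1$.

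Replace one of $S$, $S'$, $M$, $N$, $L$ by a smooth cover, and the stacks lying over it by their pullbacks. By Section~\ref{E:cases} and compatibility with composition, $\lambda$ is replaced by its pullback. We may therefore assume that all these stacks are affine schemes. Then $h$ is a closed embedding $L\to M\times\BA^p$ followed by the smooth projection. By Section~\ref{E:cases}(a), we may assume that $h$ is a closed embedding, of codimension $\rho=-r(h)$.

We now work Zariski locally near a point of $P$. There $L$ is the zero locus of a map $z:M\to\BA^\rho$ such that $M\to S\times\BA^\rho$ is smooth. The zero locus $P$ of $ze$ is smooth over $S'$ and has codimension $\rho$ in $N$. By the Jacobian criterion, $N\to S'\times\BA^\rho$ is smooth along $P$. Let $\nu_0$ be the class of the origin $\on{Spec}k\to\BA^\rho$. Section~\ref{E:cases}(b) and (c) give $\nu_h=z^!\nu_0$ and $\nu_a=(ze)^!\nu_0$. Hence $e^!\nu_h=\nu_a$. \qed
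\end{Emp}

\end{document}
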